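\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ModOp}{\mathbf{ModOp}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\edge}{{\updownarrow}}
\newcommand{\st}{{\star}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Map}{Map}
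\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Sharp nerve theorems for modular operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nerve theorem of Hackney, Robertson and Yau identifies modular operads with Segal presheaves on a category of graphs. We determine the full subcategories on which it remains true, and we answer the same question for presheaves of $n$-types, for every $n$. Each graph with at most $n+2$ internal edges must be present up to subdivision, and nothing else is needed. For the larger category of Joyal and Kock one needs, in addition, exactly the closed bridgeless graphs with at most $n$ vertices. We also extend the nerve theorem to modular operads enriched in any cocomplete closed symmetric monoidal category.
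\end{abstract}

\maketitle

Small categories may be identified with the simplicial sets that satisfy the Segal condition. This fact uses very little of the simplex category: the objects $[0]$, $[1]$ and $[2]$ already detect functors, and adding $[3]$ accounts for associativity. We find the exact counterpart of this observation for modular operads.

The operations of a modular operad \cite{GK} can be composed along any connected graph. Hackney, Robertson and Yau constructed a category $\U$ of such graphs \cite{HRY1}, together with a faithful functor from $\U$ to the category $\ModOp$ of colored modular operads. Their nerve theorem \cite[Theorem A]{HRY2} says that the resulting functor $N\colon\ModOp\to\widehat{\U}$ is an equivalence onto the Segal presheaves.

To state a Segal condition one needs the \emph{elementary} graphs, namely the exceptional edge and the stars. A \emph{family} is any isomorphism-closed set $\F$ of graphs containing these, and $\U_\F\subseteq\U$ is the full subcategory that it spans. We do not assume that $\F$ is closed under subgraphs or contractions. A \emph{subdivision} of a graph is obtained by placing finitely many (possibly zero) new bivalent vertices on its edges. The \emph{depth} of $\F$ is
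\[
d(\F)=\sup\{k \mid \text{every graph with at most $k$ internal edges has a subdivision in }\F\}.
\]
For $0\le n\le\infty$, write $\Seg_n$ for the $\infty$-category of Segal presheaves of $n$-types. Thus $\Seg_0(\U)\simeq\ModOp$, while $\Seg_\infty(\U)$ consists of modular $\infty$-operads in the sense of \cite{HRY1,CH21}. The following is proved as Theorem~\ref{thm:main}.

\begin{thmx}\label{thm:A}
Let $\F$ be a family and $0\le n\le\infty$. The restriction functor $\Seg_n(\U)\to\Seg_n(\U_\F)$ is fully faithful if and only if $d(\F)\ge n+1$. It is an equivalence if and only if $d(\F)\ge n+2$.

In particular, the nerve $\ModOp\to\widehat{\U_\F}$ is fully faithful exactly when $d(\F)\ge1$, and it is an equivalence onto the Segal presheaves exactly when $d(\F)\ge2$.
\end{thmx}

For example, one may bound the number of internal edges by $n+2$, the number of vertices by $n+3$, or the first Betti number by $n+2$. None of these bounds can be lowered.

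Modular operads are defined in \cite{HRY2} over any cocomplete closed symmetric monoidal category $\cE$, but the nerve theorem there is for sets. We remove this restriction by using a category $\U^\cE$ of graphs whose vertices are labeled by objects of $\cE$. The terms below are defined in \S\ref{sec:enriched}, where the result appears as Theorem~\ref{thm:enriched}.

\begin{thmx}\label{thm:B}
The enriched nerve $\ModOp(\cE)\to\widehat{\U^\cE_\F}$ is fully faithful if $d(\F)\ge1$. It is an equivalence onto the locally representable Segal presheaves if $d(\F)\ge 2$. Both conditions are necessary when $\F$ is closed under subgraphs and $\cE$ is not a preorder.
\end{thmx}

There is a second nerve theorem, for the \emph{full} subcategory $\Gr\subseteq\ModOp$ spanned by the graphs. It was announced by Joyal and Kock \cite{JK}; see \cite{HRY2,Ray} for proofs. The category $\Gr$ contains covering maps, and these change the answer. Call a graph \emph{closed} if it has no loose ends, and \emph{bridgeless} if each internal edge lies on a cycle. The next result is Theorem~\ref{thm:JK}.

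\begin{thmx}\label{thm:C}
The restriction functor $\Seg_n(\Gr)\to\Seg_n(\Gr_\F)$ is an equivalence if and only if $d(\F)\ge n+2$ and every closed bridgeless graph with at most $n$ vertices has a subdivision in $\F$. It is fully faithful if and only if the same conditions hold with $n-1$ in place of $n$.
\end{thmx}

Hence, already for presheaves of groupoids, no bound on the number of edges or on the Betti number suffices for $\Gr$. Three internal edges suffice for $\U$.

\subsection*{Related work}
For $n=0$ and the family of graphs with at most two internal edges, the positive part of Theorem~\ref{thm:A} is essentially the presentation of modular operads by compositions and contractions. That presentation goes back to \cite{GK}, and the unital colored case is \cite[Theorem 7.46]{Ray}. Strumila \cite{Str} supplemented the nerve theorem with a strict inner Kan characterization. In the linear setting, higher relations among modular operations are described by Ward's Koszulity theorem \cite{Ward}.

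The closest homotopical precedent is Barkan's arity approximation theorem \cite{Bar}. It shows, for instance, that $\mathbb{E}_d$-monoids in $n$-types are determined in arities at most $n+3$. Like Barkan, we use right Kan extensions and the connectivity of categories of factorizations. See \cite{Ha26} for coskeletality results about higher Segal simplicial sets. Our horn filtration adapts the dendroidal argument of Cisinski and Moerdijk \cite[\S2]{CM}. The category $\U^\cE$ is an instance of a construction of Chu and Haugseng \cite{CH20,CH23}. The balanced edge sets in Section~\ref{sec:JK} come from the theory of gain graphs \cite{Zas}, and we study them by the deletion--contraction argument familiar from matroid complexes \cite{Bj}.

\subsection*{Further directions}
We classify only full subcategories of $\U$ and $\Gr$. Our counterexamples have several colors, so they do not decide which families suffice for one-colored objects. The enriched converse is false for general families (Remark~\ref{rem:enriched}), and we do not classify those families. For $n\ge1$ we make no comparison with strict simplicial modular operads.

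\subsection*{Outline}
Section~\ref{sec:graphs} recalls $\U$ and filters its representable presheaves. Section~\ref{sec:modops} collects the facts we need about modular operads. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:nerve}, and Theorem~\ref{thm:C} in Section~\ref{sec:JK}.

\subsection*{Notation}
We write $\widehat{\bC}$ for presheaves of sets on $\bC$, and $|\bC|$ for its classifying space. Limits, colimits and Kan extensions of spaces are meant in the $\infty$-categorical sense. A map is \emph{$r$-truncated} if its fibers are $r$-types. For $r=-1$ this means a monomorphism, and for $r\le-2$ an equivalence. A space is $(-1)$-connected if it is nonempty, and every space is $(-2)$-connected.

\section{Background on graphs and the category $\U$}\label{sec:graphs}

The basic definitions are from \cite{HRY1}; see also \cite[\S1]{HRY2}.

A \emph{graph} $G$ has a finite set $A$ of arcs with a free involution $i$, a finite set $V$ of vertices, a subset $D\subseteq A$, and a function $t\colon D\to V$. All graphs are connected. We put $\nb(v)=t^{-1}(v)$ and $\eth(G)=A\setminus D$. The graph is \emph{closed} if $\eth(G)=\varnothing$, and \emph{open} otherwise. Edges are $i$-orbits, and $E(G)$ denotes the set of \emph{internal} edges, those contained in $D$. The graphs with $E(G)=\varnothing$ are the elementary ones: the exceptional edge $\edge$, and the stars $\st_S$ with boundary $S$. The isolated vertex is $\st_0$. We do not count the nodeless loop as a graph.

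A structure-preserving map of graphs is \emph{\'etale} if it is bijective on each $\nb(v)$. It is an \emph{embedding} if it is also injective on vertices. A \emph{subgraph} of $G$ is an isomorphism class of embeddings into $G$. Concretely, it is either an edge or a connected pair $(W,I)$, where $\varnothing\ne W\subseteq V(G)$ and $I\subseteq E(G)$ consists of edges with both ends in $W$. The internal edges of $(W,I)$ are those in $I$; all other edges at $W$ are cut open.

An embedding has no nontrivial automorphisms over its target. The \emph{size} $|V|+|E|$ increases strictly along noninvertible embeddings. Elementary graphs are those of size at most one.

\begin{definition}[The graphical category]
A morphism $\varphi\colon H\to G$ of $\U$ consists of an involutive map $\varphi_0$ on arcs and subgraphs $\varphi_1(v)$ of $G$, for $v\in V(H)$, with disjoint vertex sets. The map $\varphi_0$ must take $i\nb(v)$ bijectively to the boundary of $\varphi_1(v)$. If $H$ is closed, some $\varphi_1(v)$ must have a vertex. The morphism is \emph{active} if $\varphi_0$ restricts to a bijection $\eth(H)\to\eth(G)$.
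\end{definition}

Composition is given by graph substitution. Active maps and embeddings form an orthogonal factorization system \cite[Theorem 2.15]{HRY1}. If $K_v\to G$ represents $\varphi_1(v)$, the factorization of $\varphi$ is
\[
H\longrightarrow H\{K_v\}\longrightarrow G,
\]
and we call the resulting subgraph the \emph{image} of $\varphi$. The vertex set of $H\{K_v\}$ is $\coprod V(K_v)$. Each of its edges either comes from an edge of $H$ or is internal to a single $K_v$, and not both.

The \emph{support} $\supp\varphi\subseteq E(K)$ of an active map $\varphi\colon H\to K$ is the set of internal edges hit by $\varphi_0$. Comparing sizes of images shows that
\begin{equation}\label{eq:monotone}
\varphi\psi\text{ active}\quad\Longrightarrow\quad\varphi\text{ active and }\supp(\varphi\psi)\subseteq\supp\varphi .
\end{equation}
An active map with support $E(K)$ is a \emph{degeneracy}. This condition says that every $\varphi_1(v)$ is elementary. So a degeneracy erases some bivalent vertices, and it exhibits $H$ as a subdivision of $K$.

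Suppose that $K$ has a vertex and $S\subseteq E(K)$. Let $K_S$ be obtained by collapsing each component of $(V(K),E(K)\setminus S)$ to a vertex. Then $E(K_S)=S$. There is an active map $\delta_S\colon K_S\to K$ which is the inclusion on arcs and sends each vertex to the corresponding component.

\begin{lemma}\label{lem:faces}\leavevmode
\begin{enumerate}
\item Composition with $\delta_S$ is a support-preserving bijection from active maps $H\to K_S$ to active maps $H\to K$ with support in $S$. It takes nonactive maps to nonactive maps.
\item Every degeneracy has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\delta_S$ is injective on arcs and bijective on boundaries. Hence it preserves and reflects activity, and it preserves supports. It sends an edge to itself, and it sends a subgraph $(W,I)$ to the union of $I$ and the components in $W$. This is injective and preserves boundaries of subgraphs, so $\delta_S$ is a monomorphism.

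Let $\varphi\colon H\to K$ be active with support in $S$. The $\varphi_1(v)$ partition $V(K)$, and each edge of $E(K)\setminus S$ is internal to one of them. Thus each $\varphi_1(v)$ with a vertex is a union of components and edges of $S$. Each remaining $\varphi_1(v)$ is an edge hit by $\varphi_0$. So $\varphi_0$ and all the $\varphi_1(v)$ lift to $K_S$, and the lifts inherit the axioms of a morphism.

(2) It suffices to treat a degeneracy $\sigma\colon H\to K$ that erases one vertex $v$. If $K=\edge$, either edge of $H$ gives a section. Otherwise an edge $e$ joins $v$ to a vertex $w\neq v$. The active map $\sigma\delta_{E(H)\setminus e}$ sends every vertex to a star, so it is invertible.
\end{proof}

\begin{definition}[Cores, boundaries and horns]
We use four subpresheaves of the representable presheaf $\U[K]$.
\begin{itemize}
\item $\Sc[K]$ consists of the maps with elementary image.
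\item $O[K]$ consists of the nonactive maps.
\item $\partial[K]$ consists of the maps which are not degeneracies.
\item For $e\in E(K)$, the horn $\Lambda^e[K]$ is the complement of the active maps whose support contains $E(K)\setminus e$.
\end{itemize}
\end{definition}

A square of sets with injective horizontal maps is a pushout if it induces a bijection between the complements. It is then a pushout of spaces as well. Now let $L\to K$ be an embedding. Active maps into $L$ correspond bijectively to maps into $K$ with image $L$, and nonactive maps into $L$ have smaller images. Therefore:
\begin{itemize}
\item[($*$)] Adjoining the maps with image $L$, after those whose image is a proper subgraph of $L$, is a pushout of $O[L]\subseteq\U[L]$.
\end{itemize}
In particular, $\Sc[K]$ is obtained from one copy of $\U[\edge]$ for each edge of $K$ by attaching, for each vertex $v$, the presheaf $\U[\st_v]$ along $O[\st_v]=\coprod_{\nb(v)}\U[\edge]$. Here $\iota_v\colon\st_v\to K$ is the star at $v$. So $\Sc[K]$ is the Segal core of \cite{HRY2}.

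\begin{lemma}\label{lem:cells}
Let $K$ have $m\ge1$ internal edges, and let $e\in E(K)$.
\begin{enumerate}
\item $\Lambda^e[K]\subseteq\partial[K]$ is a pushout of $\partial[L]\subseteq\U[L]$, where $L=K_{E(K)\setminus e}$.
\item Both $O[K]\subseteq\Lambda^e[K]$ and $\Sc[K]\subseteq\Lambda^e[K]$ are finite composites of pushouts of horn inclusions $\Lambda^f[L]\subseteq\U[L]$ with $|E(L)|<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:faces}(1).

For (2), list the proper subsets $S\subset E(K)$ containing $e$ in order of cardinality. Starting from $O[K]$, adjoin for each $S$ the active maps with support $S$ or $S\setminus e$. An active map in $\Lambda^e[K_S]$ has a support $T$ with $T\cup\{e\}\subsetneq S$, so it has already been adjoined. By Lemma~\ref{lem:faces}(1), this step is a pushout of $\Lambda^e[K_S]\subseteq\U[K_S]$. The process ends at $\Lambda^e[K]$.

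To pass from $\Sc[K]$ to $O[K]$, apply ($*$) to the nonelementary proper subgraphs $L$ in order of size. Each has $1\le|E(L)|<m$. By the preceding paragraph, $O[L]\subseteq\U[L]$ is built from horns of graphs with at most $|E(L)|$ internal edges.
\end{proof}

\section{Modular operads}\label{sec:modops}

\subsection{Operations indexed by graphs}
We unpack the monadic definition of \cite[\S2.1]{HRY2}. A modular operad $P$ in $\cE$ has an involutive set $\fC$ of colors. It has objects $P(S,\xi)$ of $\cE$, for finite sets $S$ and functions $\xi\colon S\to\fC$, which are functorial in bijections. For each graph or nodeless loop $G$ and each involutive map $\zeta\colon A(G)\to\fC$, it has an operation
\[
\gamma_G\colon\bigotimes_{v\in V(G)}P(v)\longrightarrow P(\eth(G),\zeta|),\qquad\text{where }P(v)=P(i\nb(v),\zeta|).
\]
These operations are natural in isomorphisms, are identities for stars, and satisfy
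\begin{equation}\label{eq:assoc}
\gamma_{H\{K_v\}}=\gamma_H\circ\textstyle\bigotimes_v\gamma_{K_v}.
\end{equation}
A morphism is an involutive map of colors and a compatible map of collections which commutes with the operations.

Suppose that $\F$ is closed under subgraphs. An \emph{$\F$-algebra} is defined in the same way, except that $\gamma_G$ is given only for $G\in\F$, and \eqref{eq:assoc} is imposed only when $H$ and $H\{K_v\}$ belong to $\F$.

\begin{lemma}\label{lem:algebras}\leavevmode
\begin{enumerate}
\item For the family of all graphs, $\F$-algebras are the same as modular operads.
\item If $d(\F)\ge1$, every operation of a modular operad is obtained from the $\gamma_H$ with $H\in\F$ by composition and tensor product.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the nodeless loop is at issue. Let $C$ be the cycle with one vertex. Equation~\eqref{eq:assoc} forces the operation of a nodeless loop to be $\gamma_C\circ\gamma_\edge$, and we take this as its definition. The reflection of $C$ shows that it is invariant under isomorphism.

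The new cases of \eqref{eq:assoc} are trivial when $H$ is $\st_0$ or a nodeless loop. In the only other case, $H$ is a cycle and every $K_v$ is an edge. Substituting first at all vertices but one gives $\gamma_C$, and the last substitution gives $\gamma_C\circ\gamma_\edge$, as required.

(2) If $|E(G)|=1$, insert units $\gamma_\edge$ into the operation of a subdivision of $G$ lying in $\F$. If $|E(G)|>1$, write $G=G_{\{e\}}\{K_v\}$ and induct on the number of internal edges. The nodeless loop was treated in (1).
\end{proof}

\subsection{Maps between graphical modular operads}
Let $\gen G$ be the modular operad in sets with colors $A(G)$ that is freely generated by the vertices of $G$. We use the following description from \cite[\S2.2]{HRY2}.

An element of $\gen G(S,\xi)$ is an isomorphism class of \'etale maps $K\to G$ equipped with a color-preserving bijection $S\cong\eth(K)$. When $S=\varnothing$, there is also one nodeless loop for each edge of $G$. Composition is substitution, and the \emph{identity elements} are those with $K=\edge$. A map $\gen H\to P$ is a coloring of $H$ together with an element of $P(v)$ for each vertex $v$.

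We set $\Gr(H,G)=\ModOp(\gen H,\gen G)$. The category $\Gr$ contains $\U$ and all \'etale maps. A morphism of $\Gr$ is \emph{collapsing} if its source is a cycle of bivalent vertices, each of which is sent to an identity element. Such a morphism factors through $\edge$.

The second part of the next lemma is a form of the factorization considered in \cite{JK}.

\begin{lemma}\label{lem:etale}\leavevmode
\begin{enumerate}
\item Let $K$ and $K'$ be \'etale over $G$. Two \'etale maps $K\to K'$ over $G$ that agree on one arc are equal. An \'etale map with an \'etale section is invertible.
\item Let $b\colon H\to G$ be a noncollapsing morphism of $\Gr$ with $H\not\cong\st_0$. Then $b=f\alpha$, with $\alpha$ active in $\U$ and $f$ \'etale. This factorization is unique up to unique isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Agreement passes from an arc to its reverse and to its target. It passes from a vertex to its neighborhood because $K'\to G$ is \'etale. Now use connectedness. If $fs=\id$, apply this to $sf$ and the identity; the case without arcs is trivial.

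(2) Represent $b(v)$ by $K_v\to G$. The hypotheses ensure that $H\{K_v\}$ is a graph, and the maps $K_v\to G$ glue to an \'etale map $H\{K_v\}\to G$. Conversely, in any factorization $f\alpha$, the subgraphs $\alpha_1(v)$ represent the elements $b(v)$. So the middle graph is isomorphic to $H\{K_v\}$ under $H$ and over $G$. Since $H$ has an arc, this isomorphism is unique by (1).
\end{proof}

\section{The nerve theorem for a family of graphs}\label{sec:nerve}

To cover the enriched case at the same time, we fix a Grothendieck fibration $\bG\to\U$. For Theorem~\ref{thm:A} it is the identity. Let $\rho\colon\bG_\F\subseteq\bG$ be the inclusion of the preimage of $\U_\F$, and let $X$ be a presheaf of spaces on $\bG_\F$.

For an object $g\in\bG$ over a graph $K$ and a subpresheaf $R\subseteq\U[K]$, put
\[
X_g(R)=\lim_{H\in\F,\ \varphi\in R_H}X(\varphi^*g).
\]
This is a mapping space of presheaves on $(\U_\F)_{/K}$, so it turns the pushouts of Section~\ref{sec:graphs} into pullbacks. In particular, $X_g(\Sc[K])$ is the usual finite limit of values over elementary graphs, and its formation does not depend on $\F$.

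Cartesian lifts give a right adjoint to $(\bG_\F)_{/g}\to(\U_\F)_{/K}$, and right adjoints are cofinal. Therefore
\begin{equation}\label{eq:Ran}
X_g(\U[K])\simeq(\rho_*X)(g),
\end{equation}
where $\rho_*$ is right Kan extension. When $K\in\F$, this space is $X(g)$.

\begin{definition}[Segal presheaves]
The presheaf $X$ is \emph{Segal} if $X(g)\to X_g(\Sc[K])$ is an equivalence for every $K\in\F$ and every $g$ over $K$. A presheaf on $\Gr_\F$ is Segal if its restriction to $\U_\F$ is Segal.
\end{definition}

\begin{theorem}\label{thm:main}
For $0\le n\le\infty$, the functor $\Seg_n(\U)\to\Seg_n(\U_\F)$ is fully faithful if and only if $d(\F)\ge n+1$. It is an equivalence if and only if $d(\F)\ge n+2$.
\end{theorem}

We establish sufficiency in \S\ref{sec:extend} and necessity in \S\ref{sec:missing}.

\subsection{Extending Segal presheaves}\label{sec:extend}
Given $X$, call an inclusion $R\subseteq R'$ of subpresheaves of $\U[K]$ \emph{$r$-good} if $X_g(R')\to X_g(R)$ is $r$-truncated for all $g$ over $K$. Such inclusions are closed under composition and under the pushouts of Section~\ref{sec:graphs}. A section of an $r$-truncated map is $(r-1)$-truncated, because its fibers are path spaces in the fibers of that map. This gives a cancellation rule:
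\begin{itemize}
\item[($**$)] If $R\subseteq R'$ is $r$-good, $R'\subseteq R''$, and $R\subseteq R''$ is $(-2)$-good, then $R'\subseteq R''$ is $(r-1)$-good.
\end{itemize}

Let $\Fbar$ be the family of graphs that have a subdivision in $\F$. It has the same depth as $\F$.

\begin{lemma}\label{lem:retract}
The restriction functor $\Seg_n(\bG_{\Fbar})\to\Seg_n(\bG_\F)$ is fully faithful. It is an equivalence if $d(\F)\ge1$. The same holds with $\Gr$ in place of $\bG$.
\end{lemma}

\begin{proof}
If $\sigma\colon H\to K$ has a section, then each $g$ over $K$ is a retract of $\sigma^*g$. By Lemma~\ref{lem:faces}(2), the two indexing categories have the same idempotent completion. They therefore have the same presheaves of $n$-types \cite[\S5.1.4]{HTT}. This also applies to $\Gr$, where the Segal condition is tested on $\U$.

It remains to assume $d(\F)\ge1$, take $X$ on $\bG_{\Fbar}$ which is Segal at the graphs in $\F$, and prove that $X$ is Segal. We use the following observation. Suppose $\sigma\colon H\to K$ has a section $s$, and $R\subseteq\U[H]$ satisfies $s(\Sc[K])\subseteq R$ and $\sigma(R)\subseteq\Sc[K]$. Then $\Sc[K]\subseteq\U[K]$ is a retract of $R\subseteq\U[H]$. So $X$ is Segal at $K$ if the latter inclusion is $(-2)$-good.

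First let $L$ be a tree with two vertices, one of them bivalent. It has a subdivision $H\in\F$, which is a star with subdivided legs. The center of this star and an adjacent vertex span a subgraph isomorphic to $L$, and erasing the other vertices is a retraction. Both maps preserve Segal cores. Taking $R=\Sc[H]$ shows that $X$ is Segal at $L$.

Next suppose that $X$ is Segal at $H$, and that $\sigma\colon H\to K$ erases one vertex $v$. We may assume $K\ne\edge$. Choose $e$, $w$ and the section $s$ as in the proof of Lemma~\ref{lem:faces}(2), and put $L=(\{v,w\},\{e\})$. Let $R$ consist of $\Sc[H]$ and the maps with image $L$.

By ($*$), the inclusion $\Sc[H]\subseteq R$ is a pushout of $O[L]=\Sc[L]\subseteq\U[L]$. It is therefore $(-2)$-good, and hence so is $R\subseteq\U[H]$. The section $s$ takes each star to a star or to $L$, while $\sigma$ takes $L$ to a star. Thus the observation shows that $X$ is Segal at $K$. Erasing vertices one at a time reaches all of $\Fbar$.
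\end{proof}

\begin{proposition}\label{prop:estimate}
Let $k,n\geq 0$ be integers. Suppose $\F=\Fbar$, $d(\F)\ge k$, and $X\in\Seg_n(\bG_\F)$. Then $\Sc[K]\subseteq\U[K]$ is $(n-k)$-good for every graph $K$.
\end{proposition}

\begin{proof}
Write $m=|E(K)|$. Each of the following steps is an induction on $m$.

\emph{Step 1: if $1\le m\le k$, then $\Lambda^e[K]\subseteq\U[K]$ is $(-2)$-good.} By Lemma~\ref{lem:cells}(2) and induction, $\Sc[K]\subseteq\Lambda^e[K]$ is $(-2)$-good. So is $\Sc[K]\subseteq\U[K]$, since $K\in\F$. Apply ($**$).

\emph{Step 2: if $m\le k$, then $\partial[K]\subseteq\U[K]$ is $(n-m)$-good.} For $m=0$, this holds because any map of $n$-types is $n$-truncated. For $m>0$, the inclusion $\Lambda^e[K]\subseteq\partial[K]$ is $(n-m+1)$-good by Lemma~\ref{lem:cells}(1) and induction. Apply Step~1 and ($**$).

\emph{Step 3: if $m>k$, then $\partial[K]\subseteq\U[K]$ and $\Lambda^e[K]\subseteq\U[K]$ are $(n-k)$-good.} By Lemma~\ref{lem:cells}, the previous steps and induction, both inclusions
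\[
\Sc[K]\subseteq\Lambda^e[K]\subseteq\partial[K]
\]
are $(n-k)$-good. If $K\in\F$, then $\partial[K]\subseteq\U[K]$ is $(n-k)$-good by ($**$). If $K\notin\F$, then no graph in $\F$ admits a degeneracy to $K$. In that case $\partial[K]$ and $\U[K]$ agree on $\F$. Either way the assertion for the boundary holds, and the assertion for the horn follows by composition.

All horn inclusions are now known to be $(n-k)$-good. Lemma~\ref{lem:cells}(2) gives the result for nonelementary $K$, and for elementary $K$ there is nothing to prove.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $n<\infty$ and $\F=\Fbar$.
\begin{enumerate}
\item If $d(\F)\ge n+1$, then $Y\to\rho_*\rho^*Y$ is an equivalence for all $Y\in\Seg_n(\bG)$. Hence $\rho^*$ is fully faithful on $\Seg_n(\bG)$.
\item If $d(\F)\ge n+2$, then $\rho^*$ and $\rho_*$ are inverse equivalences between $\Seg_n(\bG)$ and $\Seg_n(\bG_\F)$.
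\end{enumerate}
\end{proposition}

\begin{proof}
For (1), put $X=\rho^*Y$. The composite
\[
Y(g)\to X_g(\U[K])\to X_g(\Sc[K])
\]
is an equivalence, and the second map is a monomorphism by Proposition~\ref{prop:estimate}. So both maps are equivalences. Now use \eqref{eq:Ran}.

For (2), let $X\in\Seg_n(\bG_\F)$. Then $\rho^*\rho_*X\simeq X$, and $\rho_*X$ takes values in $n$-types. It is Segal by \eqref{eq:Ran} and Proposition~\ref{prop:estimate}.
\end{proof}

\subsection{The presheaves associated to a missing graph}\label{sec:missing}
Suppose that $\F=\Fbar$ has finite depth. Choose $G\notin\F$ with $m=d(\F)+1$ internal edges, and put $E=E(G)$. Then $G_S\in\F$ for every proper subset $S\subset E$.

Let $Q$ be the poset of subsets of $E$, with a new least element $\bot$ added below $\varnothing$. For a morphism $b\colon H\to G$ of $\Gr$, set
\[
q(b)=\begin{cases}\supp b&\text{if $b$ is an active map of $\U$,}\\ \bot&\text{otherwise.}\end{cases}
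\]

\begin{lemma}\label{lem:q}
The assignment $q$ is a functor $\Gr_{/G}\to Q$.
\end{lemma}

\begin{proof}
Suppose that $b\psi$ is an active map of $\U$. We must show that $b$ is one too; the inclusion of supports is then visible on arcs.

The hypothesis implies that $b$ sends some element $y$ of $\gen H$ to an element represented by $\id_G$. If $H=\st_0$, then $y$ is the generator and we are done. Otherwise $b$ is noncollapsing, so $b=f\alpha$ as in Lemma~\ref{lem:etale}(2). The element $\alpha(y)$ provides an \'etale section of $f$. Hence $f$ is invertible by Lemma~\ref{lem:etale}(1).
\end{proof}

Let $B=\Gr(-,G)$. This is a Segal presheaf of sets, since it restricts to $N\gen G$. Put $Q^-=Q\setminus\{E\}$. A presheaf of spaces $W$ on $Q$ determines a presheaf $X^W\to B$ on $\Gr$, with
\[
X^W_H=\coprod_{b\in B_H}W(q(b)).
\]
Since $G$ has no subdivision in $\F$, the same formula turns a presheaf on $Q^-$ into a presheaf on $\Gr_\F$. Call $W$ \emph{simple} if all of its values except $W(\varnothing)$ are contractible.

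\begin{lemma}\label{lem:simple}
If $W$ is simple, then $X^W$ is Segal.
\end{lemma}

\begin{proof}
The functor $q$ takes the value $\bot$ on edges. Thus the Segal map over $b\in B_H$ is
\[
W(q(b))\to\prod_{v\in V(H)}W(q(b\iota_v)).
\]
Suppose $q(b)=\varnothing$. Then $b$ sends one vertex to all of $G$ and the others to edges. The displayed map is therefore the identity of $W(\varnothing)$, up to contractible factors.

Conversely, if some $q(b\iota_v)$ equals $\varnothing$, then $b$ is active by Lemma~\ref{lem:q} and $b_1(v)$ is all of $G$. So $q(b)=\varnothing$. In the remaining cases, therefore, both sides are contractible.
\end{proof}

Let $\Theta$ be the poset of nonempty proper subsets of $E$, so that $|\Theta|\simeq S^{m-2}$. A simple presheaf on $Q^-$ with $W(\varnothing)=Z$ amounts to a map $\omega\colon|\Theta|\to Z$. Its limit is the space of nullhomotopies of this map:
\begin{equation}\label{eq:null}
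\lim_{Q^-}W\simeq\lim_{S\subsetneq E}W(S)\simeq\operatorname{fib}_\omega\bigl(Z\to\Map(|\Theta|,Z)\bigr).
\end{equation}

\begin{proposition}\label{prop:necessary}
Let $\bC$ be $\U$ or $\Gr$, let $n<\infty$, and suppose $\F=\Fbar$. The functor $\Seg_n(\bC)\to\Seg_n(\bC_\F)$ is not fully faithful if $d(\F)\le n$. It is not essentially surjective if $d(\F)=n+1$.
\end{proposition}

\begin{proof}
Suppose $d(\F)=m-1\le n$. Let $W$ be the simple presheaf on $Q$ determined by the pointed space $Z=K(\mathbb Z/2,m-1)$. The space \eqref{eq:null} is $\Omega^{m-1}Z$, which has two components. A point $w$ outside the base component determines a section of $X^W\to B$ over $\bC_\F$.

If restriction were fully faithful, this would extend to a section over $\bC$. Evaluating on the maps $\delta_S$, for all $S\subseteq E$, would lift $w$ to $\lim_{S\subseteq E}W(S)\simeq W(E)$. But this contractible space maps to the base component, a contradiction.

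Now suppose $d(\F)=n+1$, so that $m=n+2$. Let $W$ be the simple presheaf on $Q^-$ given by the truncation map $\omega\colon S^n\to\tau_{\le n}S^n$. This map is not homotopic to a constant, so \eqref{eq:null} is empty.

Assume that $X^W$ extends to an object of $\Seg_n(\bC)$, and let $Y$ be the restriction of that object to $\U$. By Proposition~\ref{prop:sufficient}(1), the projection $X^W\to B$ extends to $Y\to B$ over $\U$. The Segal condition identifies the fiber of $Y_G$ over $\id_G$ with $\prod_vW(q(\iota_v))$. This is contractible, since $q(\iota_v)=\bot$. Restricting along the $\delta_S$ produces a point of \eqref{eq:null}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:retract}, replacing $\F$ by $\Fbar$ does not affect full faithfulness. It does not affect essential surjectivity when $d(\F)\ge1$. For finite $n$, the theorem follows from Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}.

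Let $n=\infty$. If $d(\F)=\infty$, then $\Fbar$ contains every graph and Lemma~\ref{lem:retract} applies. Otherwise full faithfulness already fails on $\Seg_{d(\F)}$.
\end{proof}

The last assertion of Theorem~\ref{thm:A} follows by combining the case $n=0$ with \cite[Theorem A]{HRY2}.

\subsection{The enriched modular operad associated to a Segal presheaf}\label{sec:enriched}
An object of $\U^\cE$ is a graph $G$ with objects $a_v\in\cE$ for $v\in V(G)$. A morphism $(H,a')\to(G,a)$ is a map $\varphi\colon H\to G$ of $\U$ together with maps
\[
a'_v\to\bigotimes_{w\in V(\varphi_1(v))}a_w .
\]
The projection $\U^\cE\to\U$ is a Grothendieck fibration. Although $\U^\cE$ may be large, the limits in \eqref{eq:Ran} are small.

The \emph{enriched nerve} of $P$ is
\begin{equation}\label{eq:enrichednerve}
NP(G,a)=\coprod_{\zeta\colon A(G)\to\fC}\ \prod_{v\in V(G)}\cE(a_v,P(v)),
\end{equation}
where $\zeta$ ranges over involutive maps. Morphisms over an identity act by precomposition. A cartesian morphism over $\varphi$ acts by
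\begin{equation}\label{eq:action}
\bigl(\zeta,(x_w)_w\bigr)\longmapsto\Bigl(\zeta\varphi_0,\ \bigl(\gamma_{\varphi_1(v)}\circ\textstyle\bigotimes_{w\in V(\varphi_1(v))} x_w\bigr)_v\Bigr).
\end{equation}
This is functorial by \eqref{eq:assoc}.

A presheaf of sets $X$ on $\U^\cE_\F$ is \emph{locally representable} if, for every finite set $S$ and every $\xi\in X(\edge)^S$, the fiber of $X(\st_S,-)\to X(\edge)^S$ over $\xi$ is a representable presheaf on $\cE$.

\begin{lemma}\label{lem:enriched}
Let $\F$ be closed under subgraphs. Formulas \eqref{eq:enrichednerve} and \eqref{eq:action} give an equivalence from $\F$-algebras in $\cE$ to locally representable Segal presheaves on $\U^\cE_\F$. Likewise, $\F$-algebras in $\Set$ are equivalent to $\Seg_0(\U_\F)$.
\end{lemma}

\begin{proof}
The formulas visibly produce locally representable Segal presheaves. Conversely, given such an $X$, put $\fC=X(\edge)$ and choose representing objects $P(S,\xi)$. Isomorphisms of stars make these functorial in bijections. The Segal condition identifies $X(G,a)$ with the right side of \eqref{eq:enrichednerve}, naturally in $a$ and in embeddings.

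For a colored graph $(G,\zeta)$ with $G\in\F$, let $u_G\in X(G,(P(v))_v)$ correspond to the tuple of identity maps. Restricting $u_G$ along the cartesian lift of the active map $\st_{\eth(G)}\to G$ defines $\gamma_G$. These operations are natural in isomorphisms and are identities for stars.

Every element over $G$ is the restriction of some $u_G$ along a morphism over $\id_G$. Moreover, $\varphi\iota_v$ factors as an active map to $\varphi_1(v)$ followed by an embedding. Together, these facts show that cartesian morphisms act by \eqref{eq:action}. Applying that formula to $\st_{\eth(H)}\to H\to H\{K_v\}$ and to $u_{H\{K_v\}}$ gives \eqref{eq:assoc}. So $P$ is an $\F$-algebra with $NP\cong X$.

A map $NP\to NP'$ is determined by its values over elementary graphs. By the Yoneda lemma, these values give a map of colors and a map of collections. Naturality at the elements $u_G$ says that the operations are preserved. This proves full faithfulness. The last assertion has the same proof, with elements of $P(v)$ in place of maps $a_v\to P(v)$.
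\end{proof}

\begin{theorem}\label{thm:enriched}
The nerve $\ModOp(\cE)\to\widehat{\U^\cE_\F}$ is fully faithful if $d(\F)\ge1$, and is an equivalence onto the locally representable Segal presheaves if $d(\F)\ge2$. The converses hold if $\F$ is closed under subgraphs and $\cE$ is not a preorder.
\end{theorem}

\begin{proof}
For the family of all graphs, combine Lemmas~\ref{lem:algebras}(1) and~\ref{lem:enriched}. Local representability concerns only elementary graphs. So the positive statements follow from Lemma~\ref{lem:retract} and Proposition~\ref{prop:sufficient}, with $\bG=\U^\cE$ and $n=0$.

For the converses, consider the strong symmetric monoidal functor $L\colon\Set\to\cE$ given by $S\mapsto\coprod_S1$. Since $\cE$ is closed and is not a preorder, some object $c$ has $|\cE(1,c)|\ge2$. As $\cE(LS,c)=\cE(1,c)^S$, the functor $L$ is faithful.

If $d(\F)=0$, Theorem~\ref{thm:main} and Lemma~\ref{lem:enriched} give an $\F$-algebra map between modular operads in $\Set$ which fails to preserve some operation. It still fails to do so after applying $L$.

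If $d(\F)=1$, they give an $\F$-algebra $P$ in $\Set$ which does not extend to a modular operad. Suppose that $LP$ extends. By Lemma~\ref{lem:algebras}(2), every operation of the extension is the image under $L$ of a function. Since $L$ is faithful, these functions make $P$ a modular operad, a contradiction.
\end{proof}

\begin{remark}\label{rem:enriched}
Closure under subgraphs cannot be dropped from the converse. Let $G$ be the tree with two trivalent vertices, and let $\F$ consist of all graphs other than subdivisions of $G$. Then $d(\F)=0$. Capping a leg of $G$ with a univalent vertex gives a member of $\F$. If the new vertex is labeled by the initial object of $\cE$, naturality at this member forces a map of nerves to preserve $\gamma_G$. So the enriched nerve is fully faithful.
\end{remark}

\section{Families in the category of Joyal and Kock}\label{sec:JK}

\begin{theorem}\label{thm:JK}
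Let $0\le n\le\infty$, and consider the following condition on $\F$.
\begin{itemize}
\item[$(C_r)$] We have $d(\F)\ge r+2$, and $\Fbar$ contains every closed bridgeless graph with at most $r$ vertices.
\end{itemize}
The functor $\Seg_n(\Gr)\to\Seg_n(\Gr_\F)$ is fully faithful if and only if $(C_{n-1})$ holds. It is an equivalence if and only if $(C_n)$ holds.
\end{theorem}

Exactly as in the proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:retract} and Proposition~\ref{prop:necessary} settle the case $n=\infty$. They also show that the depth conditions are necessary and allow us to replace $\F$ by $\Fbar$. From now on, $n$ is finite and $\F=\Fbar$.

\subsection{Away from the isolated vertex}
No graph with an arc maps to $\st_0$, and $\st_0$ has only the identity endomorphism. We may therefore replace the value of any presheaf $X$ at $\st_0$ by a point. Call the result $X^\circ$, and write $\Seg^\circ_n$ for the Segal presheaves of $n$-types with contractible value at $\st_0$. Let $j\colon\U\to\Gr$ be the inclusion.

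\begin{lemma}\label{lem:counit}
For $Y\in\Seg_n^\circ(\U)$, the counit $j^*j_*Y\to Y$ is an equivalence.
\end{lemma}

\begin{proof}
Say that $Y$ \emph{inverts} a map if $\Map(-,Y)$ sends it to an equivalence. We have $(j_*Y)_G=\Map(B,Y)$, where $B=N\gen G$. So it suffices to show that $Y$ inverts $\Sc[G]\to B$. This is clear for $G=\st_0$, and we exclude that case.

By Step~1 of Proposition~\ref{prop:estimate} and Lemma~\ref{lem:cells}(2), $Y$ inverts $O[K]\to\U[K]$ for every nonelementary $K$. By assumption it does so for $K=\st_0$ as well.

There are no maps in $\U$ from a closed graph to an open graph. Any presheaf $R$ thus has a subobject $R^{\mathrm{open}}$ which agrees with $R$ on open graphs and is empty on closed ones. This construction preserves colimits. It fixes $\U[K]$ for open $K$, and it takes $\U[K]$ to $O[K]$ for closed $K$. Hence $Y$ inverts $R^{\mathrm{open}}\to R$ for all $R$.

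By Lemma~\ref{lem:etale}(2), each element of $B^{\mathrm{open}}$ factors as an active map followed by an \'etale map $f\colon K\to G$ with $K$ open. Let $B^{(s)}$ be the subpresheaf on which $K$ has size at most $s$. Then $B^{(1)}=\Sc[G]$.

The group $\Gamma_f$ of automorphisms of $K$ over $G$ acts freely on active maps into $K$, by Lemma~\ref{lem:etale}(1). Evaluating at each graph now shows that $B^{(s-1)}\to B^{(s)}$ is a pushout of
\[
\coprod_{[f]}O[K]_{h\Gamma_f}\longrightarrow\coprod_{[f]}\U[K]_{h\Gamma_f}.
\]
Here the subscripts denote homotopy orbits, and $[f]$ runs over the isomorphism classes with $K$ open of size $s$. For $s\ge2$, the presheaf $Y$ inverts this map. Passing to the union over $s$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:away}
The functor $\Seg^\circ_n(\Gr)\to\Seg^\circ_n(\Gr_\F)$ is fully faithful if $d(\F)\ge n+1$. It is an equivalence if $d(\F)\ge n+2$.
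\end{lemma}

\begin{proof}
Write $j'\colon\U_\F\to\Gr_\F$ and $\rho'\colon\Gr_\F\to\Gr$ for the inclusions, so that $j\rho=\rho'j'$.

Let $X\in\Seg_n^\circ(\Gr)$. Since $j^*$ is conservative, Lemma~\ref{lem:counit} and the triangle identity give $X\simeq j_*j^*X$. By Proposition~\ref{prop:sufficient}(1),
\[
X\simeq j_*\rho_*\rho^*j^*X\simeq\rho'_*j'_*\rho^*j^*X .
\]
So $X$ lies in the image of the fully faithful functor $\rho'_*$. This proves the first claim.

Now let $d(\F)\geq n+2$ and $X\in\Seg_n^\circ(\Gr_\F)$. By Proposition~\ref{prop:sufficient}(2), $Y=\rho_*j'^*X$ lies in $\Seg_n^\circ(\U)$. Then $j_*Y$ is Segal by Lemma~\ref{lem:counit}, and it restricts to $j'_*j'^*X$. The counit $j'^*j'_*j'^*X\to j'^*X$ is the restriction of the counit for $Y$, so it is an equivalence. As before, it follows that $X\simeq j'_*j'^*X$.
\end{proof}

\subsection{Covers and balanced sets of edges}
Let $x\colon\st_0\to G$ be a morphism of $\Gr$ with $G\not\cong\st_0$. Write $\Phi_\F(x)$ for the category of factorizations
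\[
\st_0\xrightarrow{\ y\ }H\xrightarrow{\ b\ }G
\]
of $x$ with $H\in\F$ and $H\not\cong\st_0$.

The element $x$ is either a nodeless loop or the class of an \'etale map $p\colon K\to G$ with $K$ closed. In the second case $G$ is closed, and $p$ is a finite connected covering of one-dimensional cell complexes.

\begin{lemma}\label{lem:loop}
If $x$ is the nodeless loop on an edge $e$ of $G$, then $|\Phi_\F(x)|$ is contractible.
\end{lemma}

\begin{proof}
Let $\Phi_1$ be the full subcategory on which $y$ is a nodeless loop, necessarily on an edge $e'$ lying over $e$. The inclusion $\edge\to G$ of $e$ gives an initial object of $\Phi_1$.

Let $\Phi_2$ consist of the remaining objects. For these $y$ is a cover, so $b$ must collapse $H$ onto $e$. There are no morphisms from $\Phi_1$ to $\Phi_2$. From an object of $\Phi_2$ to an object of $\Phi_1$ there is exactly one morphism: it collapses its source onto $e'$, and its effect on arcs is determined by the bijection $e'\to e$. So $\Phi_\F(x)$ is the join of $\Phi_2$ with the contractible category $\Phi_1$.
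\end{proof}

Let $p$ be any covering of a closed graph $G$, possibly with disconnected total space. Call $I\subseteq E(G)$ \emph{balanced} if $p$ is trivial over each component of $(V(G),I)$. Equivalently, every cycle in $I$ has trivial monodromy. The balanced sets form a simplicial complex $\Bal(p)$.

\begin{lemma}\label{lem:balanced}
Suppose that $G$ has $\nu$ vertices.
\begin{enumerate}
\item $\Bal(p)$ is $(\nu-3)$-connected. It is contractible if $G$ has a bridge.
\item If $G$ is bridgeless and no cycle is balanced, then $\widetilde H_{\nu-2}(\Bal(p))\ne0$ with coefficients in any field.
\end{enumerate}
\end{lemma}

\begin{proof}
A bridge lies on no cycle, so it is a cone point of $\Bal(p)$. If $\nu=1$, then (1) is vacuous, and the complex in (2) is empty, so that $\widetilde H_{-1}\ne0$.

In the remaining cases, choose an edge $e$ that is not a loop, and induct on the number of edges. Since $e$ is not a bridge, its deletion $G-e$ is connected. The cover restricts to $G-e$, and it descends along the homotopy equivalence $G\to G/e$. Write $\Delta'$ and $\Delta''$ for the two resulting complexes. Then $\Bal(p)$ is obtained from $\Delta'$ by attaching a cone on the subcomplex $\Delta''$.

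By induction, $\Delta'$ is $(\nu-3)$-connected and $\Delta''$ is $(\nu-4)$-connected. This proves (1). For (2), the graph $G/e$ again satisfies the hypotheses, and we use the exact sequence
\[
\widetilde H_{\nu-2}(\Bal(p))\to\widetilde H_{\nu-3}(\Delta'')\to\widetilde H_{\nu-3}(\Delta')=0.\qedhere
\]
\end{proof}

Now let $x$ be the class of a connected cover $p\colon K\to G$. Call a factorization $(H,y,b)$ \emph{reduced} if $b$ sends no vertex to an identity element.

By Lemmas~\ref{lem:etale}(2) and~\ref{lem:faces}(1), any factorization has $b=f\delta_S\sigma$. Here $f\colon M\to G$ is a cover, $\varnothing\ne S\subseteq E(M)$, and $\sigma\colon H\to M_S$ is a degeneracy. The factorization is reduced exactly when $\sigma$ is invertible.

A map from $(H,y,b)$ to a reduced factorization must send the vertices erased by $\sigma$ to identity elements. It therefore factors uniquely through $(M_S,\sigma y,f\delta_S)$. Since $\F=\Fbar$, the reduced factorizations form a reflective subcategory $\Phi^{\mathrm{red}}_\F(x)\subseteq\Phi_\F(x)$. The two categories have equivalent classifying spaces.

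Let $\Psi(x)$ be the category of reduced factorizations through \emph{arbitrary} graphs other than $\st_0$, omitting those isomorphic to $(G,x,\id_G)$.

\begin{lemma}\label{lem:join}
If $\deg p=1$, then $|\Psi(x)|\simeq S^{|E(G)|-2}$. Otherwise $|\Psi(x)|$ is the join of $\Bal(p)$ with a connected space. If $p$ is a regular cover of prime degree $\ell$, that space is $B(\mathbb Z/\ell)$.
\end{lemma}

\begin{proof}
Let $\cO$ be the category of factorizations $x=fz$ in which $f\colon M\to G$ is a cover, with covers as morphisms. The element $z$ is represented by a cover $K\to M$ over $G$.

The map $\delta_S\colon M_S\to M$ is a monomorphism in $\Gr$. Indeed, it is injective on colors, and an element of $\gen{M_S}$ is recovered from its image by contracting the edges lying over $E(M)\setminus S$. On covers, $\delta_S$ acts by pullback along the topological quotient map $M\to M_S$. Hence $z$ factors through $\delta_S$, necessarily uniquely, if and only if $E(M)\setminus S$ is balanced for $z$. Reduced factorizations thus correspond to pairs $(M,S)$, where $M\in\cO$ and $S$ is nonempty with balanced complement.

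Consider a morphism $g\colon(M,S)\to(M',S')$ of reduced factorizations. By Lemma~\ref{lem:etale}(2), there is a unique $h\colon M\to M'$ in $\cO$ with $\delta_{S'}g=h\delta_S$. Looking at arcs gives $S\subseteq h^{-1}S'$.

Conversely, suppose that $h$ in $\cO$ satisfies $S\subseteq h^{-1}S'$. The cover $K\to M'$ is trivial over $E(M')\setminus S'$, so the intermediate cover $h$ is trivial there as well. Therefore $h$ descends to a cover $M_{h^{-1}S'}\to M'_{S'}$. Precomposing with $M_S\to M_{h^{-1}S'}$ gives a morphism $g$, which is unique since $\delta_{S'}$ is monic.

It follows that $\Psi(x)$ is equivalent to the Grothendieck construction of a diagram $\Pi$ of posets on $\cO^{\mathrm{op}}$. The poset $\Pi(M)$ consists of the nonempty sets with balanced complement, except that $E(M)$ is omitted when $f$ is invertible.

Let $\cO_-\subseteq\cO$ be the full subcategory where $f$ is not invertible. Up to equivalence, $\cO$ is obtained from $\cO_-$ by adjoining the terminal object $G$. For $M\in\cO_-$, the poset $\Pi(M)$ has a largest element, so it is contractible. By Thomason's theorem \cite{Tho}, $|\Psi(x)|\simeq\colim_{\cO^{\mathrm{op}}}|\Pi|$. This colimit is the pushout of
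\[
|\Pi(G)|\longleftarrow|\Pi(G)|\times|\cO_-|\longrightarrow|\cO_-|,
\]
which is the join $|\Pi(G)|*|\cO_-|$.

If $\deg p=1$, then $\cO_-$ is empty and $\Pi(G)$ consists of all nonempty proper subsets of $E(G)$. Otherwise $E(G)$ is not balanced, and taking complements identifies $|\Pi(G)|$ with $\Bal(p)$. In this case $\cO_-$ is connected, because its object $K$ maps to every object.

If $p$ is regular of prime degree, then $K$ is the only object of $\cO_-$ up to isomorphism. Every deck transformation fixes the class $z=[\id_K]$. So the endomorphisms of this object form the deck group $\mathbb Z/\ell$.
\end{proof}

\begin{proposition}\label{prop:connectivity}
Let $r\ge-1$ and $d(\F)\ge r+2$. The following are equivalent.
\begin{enumerate}
\item $\F$ contains every closed bridgeless graph with at most $r$ vertices.
\item Every $|\Phi_\F(x)|$ is $r$-connected.
\item $\widetilde H_s(|\Phi_\F(x)|;\mathbb F_\ell)=0$ for all $x$, all primes $\ell$, and all $s\le r$.
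\end{enumerate}
\end{proposition}

\begin{proof}
The category $\Phi_\F(x)$ is contractible if $x$ is a nodeless loop, by Lemma~\ref{lem:loop}. It has a terminal object if $G\in\F$. So consider $x=[p\colon K\to G]$ with $G\notin\F$.

Then $\Phi_\F^{\mathrm{red}}(x)\subseteq\Psi(x)$, and the comma category over $(H,y,b)\in\Psi(x)$ is $\Phi_\F^{\mathrm{red}}(y)$. Consequently
\begin{equation}\label{eq:recursion}
|\Phi_\F(x)|\simeq\colim_{(H,y,b)\in\Psi(x)}|\Phi_\F(y)|.
\end{equation}

To prove that (1) implies (2), induct on $|E(K)|+\deg p$. At an object $(M,S)$ of $\Psi(x)$, the cover representing $y$ has no more edges than $K$ and no larger degree than $p$. It has fewer edges if $S\ne E(M)$, and smaller degree otherwise. So all terms of \eqref{eq:recursion} are $r$-connected, and $|\Phi_\F(x)|$ has the same $r$-truncation as $|\Psi(x)|$.

Since $G\notin\F$, it has at least $r+3$ edges. It also has either a bridge or $\nu\ge r+1$ vertices. Now apply Lemmas~\ref{lem:join} and~\ref{lem:balanced}(1). If $\deg p=1$, then $|\Psi(x)|$ is a sphere of dimension at least $r+1$. If $\deg p>1$ and $G$ has a bridge, it is contractible. In the remaining case it is the join of a $(\nu-3)$-connected space with a connected space, so it is $(\nu-1)$-connected. In all cases it is $r$-connected.

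Clearly (2) implies (3).

Assume (3), and suppose that $G\notin\F$ is closed and bridgeless with $\nu\le r$ vertices. Since $G\not\cong\st_0$, it contains a cycle. Orient its $m$ edges, give them the weights $1,2,\dots,2^{m-1}$, and choose a prime $\ell>2^m$. The weights define a regular $\mathbb Z/\ell$-cover $p$.

The monodromy of any cycle is a signed sum of distinct weights, and is therefore nonzero modulo $\ell$. Thus the cover is connected, and no cycle is balanced. For its class $x$, Lemmas~\ref{lem:join} and~\ref{lem:balanced}(2) give
\[
\widetilde H_\nu(|\Psi(x)|;\mathbb F_\ell)\supseteq\widetilde H_{\nu-2}(\Bal(p);\mathbb F_\ell)\otimes\widetilde H_1(B(\mathbb Z/\ell);\mathbb F_\ell)\ne0 .
\]
By (3), the homology spectral sequence of \eqref{eq:recursion} shows that $|\Phi_\F(x)|$ and $|\Psi(x)|$ have the same mod $\ell$ homology through degree $r$. This contradicts (3) for $x$.
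\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JK}]
For a presheaf $X$ on $\Gr_\F$, put
\[
c_\F X=\colim_{\st_0\to H,\ H\in\F,\ H\not\cong\st_0}X_H .
\]
We write $cX$ when $\F$ contains all graphs. This space depends only on $X^\circ$. Since only isomorphisms map into $\st_0$, giving $X$ amounts to giving $X^\circ$ and a map $c_\F X\to X_{\st_0}$. Correspondingly,
\begin{equation}\label{eq:glue}
\Map(X,Y)\simeq\Map(X^\circ,Y^\circ)\times_{\Map(c_\F X,\,Y_{\st_0})}\Map(X_{\st_0},Y_{\st_0}).
\end{equation}
For a presheaf $X$ on $\Gr$ and an $n$-type $T$, consider
\[
\theta_{X,T}\colon\Map(cX,T)\to\Map(c_\F X,T).
\]
If $X=\Gr(-,G)$ with $G\not\cong\st_0$, this is the product, over all $x\colon\st_0\to G$, of the diagonal maps
\begin{equation}\label{eq:diagonal}
T\to\Map(|\Phi_\F(x)|,T).
\end{equation}
If $X=\Gr(-,\st_0)$, then $cX$ and $c_\F X$ are empty. For general $X$, the map $\theta_{X,T}$ is a limit of the maps for representables.

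Suppose that $(C_{n-1})$ holds. By Proposition~\ref{prop:connectivity}, each $|\Phi_\F(x)|$ is $(n-1)$-connected. So the maps \eqref{eq:diagonal} are monomorphisms, and hence so is every $\theta_{X,T}$. Full faithfulness follows from \eqref{eq:glue} and Lemma~\ref{lem:away}.

If $(C_n)$ holds, the same reasoning shows that every $\theta_{X,T}$ is an equivalence. Given $X\in\Seg_n(\Gr_\F)$, use Lemma~\ref{lem:away} to extend $X^\circ$ to $Y\in\Seg_n^\circ(\Gr)$. The map $c_\F X\to X_{\st_0}$ then extends over $cY$. This gives the required extension of $X$.

Conversely, suppose that restriction is fully faithful. Let $B=\Gr(-,G)$ with $G\not\cong\st_0$, so that $B_{\st_0}=cB$. A map $u\colon cB\to T$ determines an object $Y\in\Seg_n(\Gr)$ with $Y^\circ=B^\circ$ and $Y_{\st_0}=T$. Consider the fiber of $\Map(B,Y)\to\Map(B^\circ,B^\circ)$ over the identity. By \eqref{eq:glue}, it is contractible when computed over $\Gr$. When computed over $\Gr_\F$, it is the fiber of $\theta_{B,T}$ containing $u$. Hence $\theta_{B,T}$ is a monomorphism.

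Suppose that restriction is also essentially surjective. Any map $c_\F B\to T$ defines an object of $\Seg_n(\Gr_\F)$. This object extends to $\Gr$, and by full faithfulness the extension agrees with $B$ away from $\st_0$. So the given map factors through $cB$, and $\theta_{B,T}$ is an equivalence.

For $n=0$, the conditions on bridgeless graphs are empty. For $n\ge1$, take $T=K(\mathbb F_\ell,n)$ and compute homotopy groups in \eqref{eq:diagonal}. The reduced mod $\ell$ cohomology of every $|\Phi_\F(x)|$ vanishes through degree $n-1$ when restriction is fully faithful. It vanishes through degree $n$ when restriction is an equivalence. The depth conditions are already known to hold, so Proposition~\ref{prop:connectivity} gives $(C_{n-1})$ and $(C_n)$, respectively.
\end{proof}

\end{document}
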